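\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\let\ge\geqslant
\let\le\leqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\sX}{\mathsf X}

\begin{document}

\title[Hypertranscendence of the percolation probability]{Hypertranscendence of the percolation probability\\ via poles at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that anisotropic bond percolation on the square lattice cannot be solved by algebraic differential equations. Let horizontal and vertical bonds be open with probabilities $p$ and $cp$. For every $0<c<1$, we prove that the percolation probability, the number of clusters per vertex, the moments of the size of a finite cluster, and all their derivatives are algebraically independent over $\C(p)$. The same holds on $\Z^d$, $d\ge3$, when $c$ is transcendental. On the square lattice we also rule out every algebraic partial differential equation linking these quantities. The proofs rest on the leading behaviour, at roots of unity, of the coefficients of an expansion at $p=1$.
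\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

We call a bond of $\Z^d$, $d\ge2$, \emph{horizontal} if it is parallel to the first axis, and \emph{transverse} otherwise. In \emph{anisotropic bond percolation} the bonds are open independently, the horizontal ones with probability $p_1$ and the transverse ones with probability $p_2$. If $C$ is the vertex set of the open cluster of the origin, the \emph{moments} of the model are
$$
M_r(p_1,p_2):=\mathbb E\bigl(|C|^{r-1};\,|C|<\infty\bigr),\qquad r=0,1,2,\dots.
$$
The first three give the basic functions of the theory \cite{G1999}: the number of clusters per vertex $\kappa=M_0$, the percolation probability $\theta=1-M_1$, and the mean size of a finite cluster $\chi=M_2$.

It is an old question whether these functions can be computed in closed form. On the square lattice there is some reason for hope. The critical curve is the line $p_1+p_2=1$ (see \cite{SE1964,G1999}), and the analogue of $\theta$ for the Ising model, the spontaneous magnetisation, is an algebraic function of the two bond parameters \cite{Y1952,C1952}. For percolation itself, much is known about regularity; in particular, Georgakopoulos and Panagiotis \cite{GP2020} proved that the isotropic $\theta$ is analytic in the supercritical phase. We know of no result that excludes a closed form. The usual way to do so is to prove that a function is \emph{hypertranscendental}, meaning that no polynomial relation holds between the variable, the function and finitely many of its derivatives. This rules out algebraic, elementary, hypergeometric, elliptic, modular and Painlev\'e functions, and all finite compositions of them.

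Results of this kind exist for other lattice models. Guttmann and Enting \cite{GE1996} proposed that new cyclotomic factors in the denominators of an anisotropic series signal an unsolvable model. Using a criterion from \cite{BR2002}, Rechnitzer \cite{R2006} turned this test into a proof that the anisotropic series of self-avoiding polygons satisfies no linear differential equation. Very recently, Tu \cite{T2026} obtained such a result for the three-dimensional Ising model. For the same model, Li, Li, Qi and Sun \cite{LLQS2026} excluded algebraic partial differential equations, and also ordinary ones when the remaining parameter is fixed at a transcendental value. Luo and Tian \cite{LT2026a,LT2026b} proved hypertranscendence for the Ising model in a field, for all fields outside a countable set and for some algebraic fugacities.

In this paper we settle the question for anisotropic percolation on the square lattice. Our main theorem treats all the moments at once, and for $d=2$ it has no exceptional value of the anisotropy.

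\begin{theorem}
\label{rays}
Let $0<c<1$. If $d\ge3$, assume in addition that $c$ is transcendental. Then the functions
$$
\frac{\mathrm d^j}{\mathrm dp^j}M_r(p,cp),\qquad j,r\ge0,
$$
are algebraically independent over $\C(p)$. In particular, $\kappa(p,cp)$, $\theta(p,cp)$ and $\chi(p,cp)$ are hypertranscendental.
\end{theorem}

\noindent
The functions are smooth for $p$ near $1$, and the assertion is that no relation holds on any interval $(1-\varepsilon,1)$. Hence none holds throughout the supercritical phase. When $d=2$, interchanging the axes shows that the theorem covers every ray of positive slope other than $p_1=p_2$.

One might still hope for an identity involving both partial derivatives. In mean-field percolation, for instance, $\theta'=\theta\chi$, and relations of this type survive on $\Z^d$ as inequalities \cite{AB1987}. On the square lattice no identity survives.

\begin{theorem}
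\label{partial}
If $d=2$, the functions $\partial_{p_1}^i\partial_{p_2}^jM_r$, where $i,j,r\ge0$, are algebraically independent over $\C(p_1,p_2)$. If $d\ge3$, the same is true for each fixed~$r$.
\end{theorem}

\noindent
Here we mean that no relation holds on any open rectangle adjacent to the side $p_1=1$ of the unit square. We expect Theorem~\ref{rays} to remain true in the isotropic case $c=1$, but our method does not reach it.

Both theorems come from the expansion at $p_1=1$. Throughout, we put $x:=1-p_2$ and $y:=1-p_1$, and we write the Taylor series of $M_r$ at $y=0$ as
\begin{equation}
\label{taylor}
\sum_{n\ge0}H_{r,n}(x)y^n.
\end{equation}

\begin{theorem}
\label{poles}
Each $H_{r,n}(x)$ is a rational function. Let $m\ge1$ and $k=(2d-3)m+1$, and let $\zeta$ be a primitive $k$th root of unity. Then $H_{r,n}$ is regular at $\zeta$ for $n<2m$, while
$$
H_{r,2m}(x)=\frac{r!\,m^r\,\Omega(\zeta)}{(1-x^k)^{r+1}}\,\bigl(1+O(x-\zeta)\bigr)
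\qquad\text{as}\quad x\to\zeta,
$$
where $\Omega(\zeta)$ is a positive real number. If $d=2$, then $\Omega(\zeta)=|1-\zeta|^{2k}/k^4$.
\end{theorem}

The main difficulty with poles of this kind is to show that they do not cancel. We express the leading coefficient as a sum over lattice trees whose terms are all positive at~$\zeta$. For $d=2$ there is only one tree, and its contribution is a product of cyclotomic factors. This lets us replace poles by prime divisors when $c$ is algebraic.

We prove Theorem~\ref{poles}, in a sharper arithmetic form, in Section~\ref{s2}. In Section~\ref{s3} we deduce Theorems~\ref{rays} and~\ref{partial}. The second deduction needs a statement about a function on roots of unity, which is established in Section~\ref{s4}. Section~\ref{s5} treats other anisotropies, including the rays $p_1=cp_2$ in dimension $d\ge3$ for all rational $c\in(0,1)$.

\section{Thin clusters and poles at roots of unity}
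\label{s2}

We first fix some notation. Put
$$
D:=2d-2,\qquad k_m:=(D-1)m+1.
$$
For a finite set $A\subset\Z^d$, let $\partial A$ be the set of bonds with exactly one end in $A$. Let $h(A)$ and $v(A)$ be the numbers of horizontal and transverse bonds in $\partial A$. The probability that $A$ is the vertex set of a cluster is a polynomial $P_A\in\Z[x,y]$, and
\begin{equation}
\label{sumA}
M_r=\sum_{A\ni0}|A|^{r-1}P_A=\sum_{[A]}|A|^rP_A,
\end{equation}
where $[A]$ runs over the translation classes of finite connected sets.

The \emph{filling} of such a set $A$ is the complement $B$ of the infinite component of $\Z^d\setminus A$. Both $B$ and its complement are connected, and $\partial B\subset\partial A$. Our first lemma is a Peierls estimate that justifies~\eqref{taylor}.

\begin{lemma}
\label{smooth}
Group the terms of the first sum in \eqref{sumA} according to their filling. For every $\xi\in(0,1)$ there is $\eta>0$ such that the resulting series and all its termwise derivatives converge uniformly for $(x,y)$ in $[0,\xi]\times[0,\eta]$ and in $[0,\eta]\times[0,\xi]$.
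\end{lemma}

\begin{proof}
The sets with filling $B$ contribute $y^{h(B)}x^{v(B)}Q_B(x,y)$. Here $Q_B$ is the expectation of a function, with values in $[0,|B|^r]$, of the at most $d|B|$ bonds inside~$B$. On $[0,1]^2$ the derivatives of $Q_B$ of order $j$ are therefore bounded by $|B|^r(2d|B|)^j$. Moreover $|B|\le|\partial B|^2$. So differentiation costs only a polynomial in $|\partial B|$, and it suffices to find, for each $\xi_1\in(0,1)$, a number $\eta_1\in(0,\xi_1]$ with
\begin{equation}
\label{peierls}
\sum_{B\ni0}\eta_1^{h(B)}\xi_1^{v(B)}<\infty.
\end{equation}
We then take $\xi_1>\xi$ and $\eta<\eta_1$. For the second rectangle we use \eqref{peierls} with the first two axes interchanged.

Call two bonds adjacent if they lie on a common unit square. Then $\partial B$ is connected, by the following argument of Tim\'ar \cite{T2013}. Every square contains an even number of bonds of $\partial B$. If $\partial B$ split into two nonempty parts with no square meeting both, then every square, and hence every cycle, would meet the first part evenly. But $B$ and its complement are connected, so some cycle meets each part exactly once.

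Divide every horizontal line into \emph{cells} of $\ell$ consecutive vertices, so that the cells form a copy of $\Z^d$. Assign the bond $\{a,a+e_i\}$ to the cell of $a$. Suppose that $N$ cells receive a bond of $\partial B$. They form a set that is connected for the supremum distance and meets both halves of the second axis. There are at most $K^N$ such sets, where $K$ depends only on~$d$.

The transverse bonds of $\partial B$ fall into maximal \emph{runs} $e,e+e_1,e+2e_1,\dots$. By parity, the square just beyond either end of a run contains a horizontal bond of $\partial B$. A horizontal bond lies on $D$ squares, so there are at most $Dh(B)$ ends of runs. If one of our $N$ cells receives neither a horizontal bond of $\partial B$ nor an end of a run, then it receives $\ell$ bonds of a single run. Hence
$$
N\le2d\,h(B)+v(B)/\ell.
$$
Choose $0<\delta<1/(eK)$, then $\ell$ with $\xi_1^\ell\le\delta$, and put $\eta_1:=\min(\xi_1,\delta^{2d}/\ell)$. The term of $B$ in \eqref{peierls} is then at most $\ell^{-h(B)}\delta^N$. The set $B$ is determined by the horizontal bonds of $\partial B$. Thus the sum of $\ell^{-h(B)}$ over all $B$ with a given set of $N$ cells is at most $(1+1/\ell)^{N\ell}\le e^N$. This proves~\eqref{peierls}.
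\end{proof}

To handle all the moments together, we introduce
$$
G_n(x,z):=\sum_{[A]}z^{|A|}\,[y^n]P_A,
$$
where $[y^n]$ extracts the coefficient of $y^n$. We also need the rings
\begin{align*}
\Lambda_k&:=\Z\bigl[x^{\pm1},\,z,\,(1-x^az^b)^{-1}:1\le a<k,\ b\ge0\bigr],\\
\cO_k&:=\Z\bigl[x^{\pm1},\,(1-x^a)^{-1}:1\le a<k\bigr].
\end{align*}
The ring $\Lambda_k$ is stable under $z\partial_z$, and setting $z=1$ maps it to $\cO_k$. Its elements are holomorphic at $(\zeta,1)$ for every primitive $k$th root of unity~$\zeta$.

By a \emph{tree} we mean a finite set $T\subset\Z^{d-1}$ whose induced subgraph is a tree. For such a set, put
\begin{equation}
\label{ZT}
Z_T(x,z):=\sum_{(I_u)}\ \prod_{u\in T}(x^Dz)^{|I_u|}\prod_{uv}w(|I_u\cap I_v|),
\qquad w(\ell):=x^{-2\ell}-x^{-\ell}.
\end{equation}
The sum is over families $(I_u)_{u\in T}$ of nonempty finite intervals of $\Z$, up to a common translation. The second product is over the edges of~$T$.

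The next lemma is proved by collapsing repeated columns, as in Rechnitzer's work on lattice animals \cite{R2003}.

\begin{lemma}
\label{blocks}
The series $G_n$ is a rational function, and $H_{r,n}=(z\partial_z)^rG_n|_{z=1}$. If $k=k_m$, then $G_n\in\Lambda_k$ for $n<2m$, and
$$
G_{2m}\in\sum_{[T]}Z_T+\Lambda_k,
$$
where $[T]$ runs over the translation classes of trees with $m$ vertices.
\end{lemma}

\begin{proof}
Let $F$ be a set of horizontal bonds inside $A$. Denote by $R_{A,F}(x)$ the probability that the open bonds inside $A$ connect $A$, given that the closed horizontal ones are exactly those of $F$. Expanding the powers of $1-y$, we get
\begin{equation}
\label{expand}
[y^n]P_A=\sum_{F\subset F'}(-1)^{|F'\setminus F|}x^{v(A)}R_{A,F}(x),
\end{equation}
where $F'$ runs over the sets of $n-h(A)$ horizontal bonds inside $A$. Let $T\subset\Z^{d-1}$ be the projection of $A$ along the first axis. It is connected. Each horizontal line that meets $A$ contains at least two bonds of $\partial A$, so $|T|\le n/2$ whenever the sum is nonempty.

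Mark the bonds of $F'$ and the horizontal bonds of $\partial A$. Cut the first axis at every position over which one of these $n$ bonds lies. This leaves fewer than $n$ bounded blocks $J_1,\dots,J_g$, of widths $b_1,\dots,b_g$, and $A=\bigcup_iJ_i\times T_i$ with $\emptyset\ne T_i\subset T$. The \emph{type} of $(A,F,F')$ records the sets $T_i$ and, at each cut, the lines carrying a bond of $F$ and those carrying a bond of $F'$. Up to translation there are finitely many types. Within a type, the widths are arbitrary positive integers.

Above an edge of $\Z^{d-1}$ with both ends in $T_i$ lies a bundle of $b_i$ transverse bonds, which is entirely closed with probability $x^{b_i}$. The horizontal bonds within $J_i\times T_i$ are open. Hence the connectivity of $A$ depends only on the type and on which bundles are entirely closed. It follows that $z^{|A|}x^{v(A)}R_{A,F}$ is an integer combination, depending only on the type, of products
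$$
\prod_{i=1}^g\bigl(x^{a_i}z^{|T_i|}\bigr)^{b_i},\qquad 1\le a_i\le e(T).
$$
Here $e(T)$ is the number of edges of $\Z^{d-1}$ with at least one end in $T$. The sums over the widths are geometric series, with values in $\Lambda_{e(T)+1}$. For $0\le x<1$ and $0\le z\le1$ they converge absolutely, as do their derivatives in $z$. Together with Lemma~\ref{smooth}, this proves the first assertion.

Since $T$ is connected, $e(T)\le D|T|-(|T|-1)=k_{|T|}$, with equality only for trees. So for $n\le2m$ every type contributes an element of $\Lambda_k$, unless $n=2m$ and $T$ is a tree with $m$ vertices. In that case $F'=\emptyset$, and $A$ meets the line above each $u\in T$ in a single interval $I_u$. Then
$$
v(A)=D\sum_u|I_u|-2\sum_{uv}|I_u\cap I_v|,\qquad
R_{A,\emptyset}=\prod_{uv}\bigl(1-x^{|I_u\cap I_v|}\bigr),
$$
and we obtain~\eqref{ZT}.
\end{proof}

We evaluate the singular part of $Z_T$ by adding one interval at a time, in the manner of Temperley \cite{T1956}. Put $q:=x^{D-1}z$, so that $xq^s=x^{k_s}z^s$, and define
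\begin{equation}
\label{gamma}
\gamma_s:=-\biggl(\frac1{1-xq^s}-\frac1{1-q^s}\biggr)^2
=-\frac{(1-x)^2q^{2s}}{(1-q^s)^2(1-xq^s)^2},\qquad s\ge1.
\end{equation}
Fix a root in each tree, taking an endpoint when $d=2$. Let $T_u$ be the subtree formed by a vertex $u$ and its descendants.

\begin{lemma}
\label{trees}
If $T$ is a tree with $m$ vertices and $k=k_m$, then
$$
Z_T\in\frac1{1-x^kz^m}\prod_{u\ne\mathrm{root}}\gamma_{|T_u|}+\Lambda_k.
$$
\end{lemma}

\begin{proof}
We may take $0<x<1$ and $0<z\le1$, so that all terms of \eqref{ZT} are nonnegative. On sequences $f=(f(b))_{b\ge1}$ consider the operators
\begin{gather*}
(\sE f)(b)=f(b+1),\qquad(\sW f)(b)=w(b)f(b),\\
(\sS f)(b)=\sum_{a\ge b}f(a),\qquad(\sX f)(b)=\sum_{1\le a<b}f(a).
\end{gather*}
Let $f_u(b)$ be the part of the sum $Z_{T_u}$ in which $|I_u|=b$. Then
\begin{equation}
\label{recursion}
f_u(b)=(x^Dz)^b\prod_{v\text{ child of }u}g_v(b),\qquad
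g_v:=(\sW\sS^2+2\sX\sW\sS+\sX^2\sW)f_v.
\end{equation}
Indeed, since $w(0)=0$, the interval $I_v$ must meet $I_u$. On each side, either $I_u\cap I_v$ reaches the end of $I_u$ and $I_v$ may protrude by any amount, or it stops short and $I_v$ ends there too. The three terms of $g_v$ correspond to two, one and no ends being reached.

Let $\cE[i,j]$ be the module of $\Lambda_k$-valued sequences annihilated by a product of operators $\sE-x^az^t$ with $i\le a\le j$ and $t\ge0$; it is zero if $i>j$. Over the field of fractions these sequences are exponential polynomials. Hence
$$
\cE[i,j]\cdot\cE[i',j']\subset\cE[i+i',j+j'],\qquad
\sW\cE[i,j]\subset\cE[i-2,j-1].
$$
Since $(\sE-1)\sX f=f$, the operator $\sX$ preserves $\cE[0,j]$. Also, $\sS$ preserves $\cE[i,j]$ when $i\ge1$ and $j<k$. To see this, let $\Pi(\sE)$ be a product as above that annihilates $f$. Then $\sS f$ converges and is annihilated by $\Pi(\sE)$. Writing $\Pi(\sE)=\Pi(1)+\Pi_1(\sE)(1-\sE)$, we get $\Pi(1)\sS f=-\Pi_1(\sE)f$, and $\Pi(1)$ is a unit of~$\Lambda_k$.

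We claim that, with $s=|T_u|$,
\begin{equation}
\label{claim}
f_u(b)\in\Gamma_u\cdot(xq^s)^b+\cE[D,k_s-1],\qquad
\Gamma_u:=\prod_{v\in T_u\setminus\{u\}}\gamma_{|T_v|}.
\end{equation}
This is clear for a leaf. Suppose that it holds for a vertex $v$ with $|T_v|=s<m$, and put $\lambda=xq^s$ and $\mu=q^s$. Both $1-\lambda$ and $1-\mu$ are units of $\Lambda_k$, and
$$
\sS\lambda^b=\frac{\lambda^b}{1-\lambda},\qquad
\sW\lambda^b=(\mu/x)^b-\mu^b,\qquad
\sX\mu^b=\frac{\mu-\mu^b}{1-\mu}.
$$
As $D\ge2$, the properties above show that, modulo $\cE[0,k_s-2]$,
$$
g_v(b)\equiv-\Gamma_v\biggl(\frac1{(1-\lambda)^2}-\frac2{(1-\lambda)(1-\mu)}+\frac1{(1-\mu)^2}\biggr)\mu^b
=\Gamma_v\gamma_s\,\mu^b.
$$
The exponent of $x$ in $\mu$ is $k_s-1$. Multiplying over the children of $u$ in \eqref{recursion} now gives \eqref{claim} for~$u$.

Finally, $Z_T=(\sS f_{\mathrm{root}})(1)$. The main term of \eqref{claim} contributes $\Gamma_{\mathrm{root}}\bigl((1-xq^m)^{-1}-1\bigr)$, and the remainder contributes an element of~$\Lambda_k$.
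\end{proof}

Define
$$
\Omega_m(x,z):=\sum_{[T],\,|T|=m}\ \prod_{u\ne\mathrm{root}}\gamma_{|T_u|}\in\Lambda_{k_m}.
$$
We can now state the arithmetic form of Theorem~\ref{poles}.

\begin{proposition}
\label{arith}
Let $m\ge1$ and $k=k_m$. Then $H_{r,n}\in\cO_k$ for $n<2m$, and
\begin{gather}
\label{Gpole}
G_{2m}\in\frac{\Omega_m(x,z)}{1-x^kz^m}+\Lambda_k,\\
\label{Hpole}
(1-x^k)^{r+1}H_{r,2m}\in r!\,m^r\,\Omega_m(x,1)+(1-x^k)\cO_k.
\end{gather}
Moreover, $\Omega_m(\zeta,1)>0$ for every primitive $k$th root of unity $\zeta$. If $d=2$, then $\Omega_m(x,1)$ is a unit of~$\cO_k$.
\end{proposition}

\begin{proof}
The first assertion and \eqref{Gpole} follow from Lemmas~\ref{blocks} and~\ref{trees}. Applying $(z\partial_z)^r$ to \eqref{Gpole} and setting $z=1$ gives~\eqref{Hpole}.

At $(x,z)=(\zeta,1)$ and for $1\le s<m$, the numbers $xq^s$ and $q^s$ are distinct points of the unit circle, both different from $1$. For any such point $\lambda$, the real part of $1/(1-\lambda)$ is $1/2$. So the difference in \eqref{gamma} is purely imaginary and nonzero, which means that $\gamma_s>0$. Thus every tree makes a positive contribution to $\Omega_m(\zeta,1)$, and there is at least one tree, the straight path.

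If $d=2$, the path is the only tree and $\Omega_m=\gamma_1\dotsb\gamma_{m-1}$. By the second formula in \eqref{gamma}, each factor becomes a unit of $\cO_k$ at $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{poles}}]
We take $\Omega(\zeta):=\Omega_m(\zeta,1)$. It remains to evaluate this number for $d=2$, where $k=m+1$. Parametrise the curve $xq^m=1$ by $q=e^{2i\varphi}$. Since $1/(1-e^{2i\alpha})=(1+i\cot\alpha)/2$, on this curve we have
$$
\gamma_s=\frac{\bigl(\cot s\varphi+\cot(m-s)\varphi\bigr)^2}4
=\frac{\sin^2m\varphi}{4\sin^2s\varphi\,\sin^2(m-s)\varphi},
$$
and therefore
\begin{equation}
\label{sines}
\Omega_m=\Bigl(\frac{\sin m\varphi}2\Bigr)^{2m-2}\prod_{s=1}^{m-1}\frac1{\sin^4s\varphi}.
\end{equation}
At $q=\zeta$ we use $|2\sin m\varphi|=|1-\zeta|$ and $\prod_{s=1}^m|2\sin s\varphi|=k$.
\end{proof}

\section{Algebraic independence of the moments and their derivatives}
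\label{s3}

In this section we prove Theorems~\ref{rays} and~\ref{partial}. For the latter, we turn a supposed algebraic relation into a relation between leading coefficients at roots of unity, and then refute that relation; a reduction of this kind is used for Mahler functions by Brent, Coons and Zudilin \cite{BCZ2016}. Our leading coefficients are the derivatives at $s=0$ of
$$
\omega_m(s):=\Omega_m(\zeta_ke^{-ms/k},e^s),\qquad k=k_m,\quad\zeta_k:=e^{2\pi i/k}.
$$
What we need about them is the following statement, whose proof we defer to Section~\ref{s4}.

\begin{proposition}
\label{omega}
Let $d=2$, and let $L_0,\dots,L_R\in\C(m)[x]$. If
$$
\sum_{r=0}^RL_r(\zeta_k,m)\,\omega_m^{(r)}(0)=0
$$
for all large integers $m$, then $L_0=\dots=L_R=0$.
\end{proposition}

We start from a lemma going back to Hurwitz \cite{H1889}, who used it to restrict the primes in the denominators of a differentially algebraic series. For a power series $F$, let $F^{<n}$ be the sum of its terms of degree less than~$n$.

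\begin{lemma}
\label{hurwitz}
Let $\mathcal R$ be a domain of characteristic zero with field of fractions $K$, and let $F_1,\dots,F_t\in K[[y]]$ be algebraically dependent over $K(y)$. Then there are $P\in\mathcal R[y,Y_1,\dots,Y_t]$, an integer $\nu\ge0$, and $c_1,\dots,c_t\in\mathcal R$, not all zero, such that
\begin{equation}
\label{linear}
\sum_{\alpha=1}^tc_\alpha\,[y^n]F_\alpha=-[y^{n+\nu}]P(y,F_1^{<n},\dots,F_t^{<n})
\qquad\text{for all}\quad n>\nu.
\end{equation}
\end{lemma}

\begin{proof}
Take a nonzero relation $P(y,F)=0$ of least total degree in the $Y_\alpha$, and put $P_\alpha:=\partial P/\partial Y_\alpha$. By minimality, the series $P_\alpha(y,F)$ are not all zero. Let $\nu$ be their least order, and put $c_\alpha:=[y^\nu]P_\alpha(y,F)$. After scaling $P$, its coefficients and the $c_\alpha$ lie in $\mathcal R$. By Taylor's formula,
$$
0=P(y,F^{<n})+\sum_\alpha P_\alpha(y,F)\,(F_\alpha-F_\alpha^{<n})+O(y^{2n}).
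$$
Now take the coefficient of $y^{n+\nu}$.
\end{proof}

In what follows we replace derivatives with respect to $y$ by powers of $y\partial_y$, and similarly for $x$. This is an invertible linear change over the rational functions, so it does not affect algebraic independence.

\begin{proof}[Proof of Theorem~\textup{\ref{rays}}]
Put $x_0:=1-c$. On our ray $y=1-p$ and $x=x_0+cy$. By Lemma~\ref{smooth}, the function $M_r(p,cp)$ is smooth up to $y=0$, with Taylor series
$$
F_r(y)=\sum_{n\ge0}H_{r,n}(x_0+cy)y^n=:\sum_{n\ge0}a_{r,n}y^n.
$$
Write $\cO_k(x_0)$ for the image of $\cO_k$ under $x\mapsto x_0$. The ring $\cO_k$ is stable under the operators $\partial_x^i/i!$, and $c\in\Z[x_0]$. So Proposition~\ref{arith} gives, for $k=k_m$,
\begin{equation}
\label{coeffs}
a_{r,n}\in\cO_k(x_0)\quad(n<2m),\qquad a_{r,2m}\in H_{r,2m}(x_0)+\cO_k(x_0).
\end{equation}

Suppose that the theorem fails. Then finitely many of the series $(y\partial_y)^jF_r$ are algebraically dependent over $\C(y)$. Their coefficients lie in $K:=\Q(x_0)$, so by linear algebra they are dependent over $K(y)$. We apply Lemma~\ref{hurwitz} with $\mathcal R=\Z[x_0]$ and $n=2m$. By \eqref{coeffs}, there are polynomials $L_r$ with coefficients in $\Z[x_0]$, not all zero, such that
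$$
\sum_rL_r(m)H_{r,2m}(x_0)\in\cO_k(x_0)
$$
for all large $m$. Let $r$ be the largest index with $L_r\ne0$, and put $L(m):=r!\,m^rL_r(m)$. Multiplying by $(1-x_0^k)^{r+1}$ and using \eqref{Hpole}, we find that
\begin{equation}
\label{divides}
L(m)\,\Omega_m(x_0,1)\in(1-x_0^k)\,\cO_k(x_0).
\end{equation}

Assume first that $x_0$ is transcendental. Then $x_0$ may be replaced by $\zeta_k$ in \eqref{divides}. Since $\Omega_m(\zeta_k,1)>0$, it follows that $L(m)$, viewed as an integer polynomial in $x_0$, vanishes at $\zeta_k$. For large $m$ this polynomial is nonzero, and its degree is bounded. But the degree of $\zeta_k$ over $\Q$ tends to infinity, a contradiction.

Assume now that $x_0$ is algebraic, so that $d=2$. We let $k=m+1$ run over the large primes. Normalise the absolute values of $K$ so that the product formula holds. Let $\cV$ be the finite set consisting of the archimedean places and the places at which $x_0$ or $1-x_0$ is not a unit. We claim that
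\begin{equation}
\label{outside}
|L(m)|_v\le|1-x_0^k|_v\qquad\text{for}\quad v\notin\cV.
\end{equation}
This is clear if $|1-x_0^k|_v=1$. Otherwise $x_0$ has order exactly $k$ in the residue field, so that $\cO_k(x_0)$ consists of $v$-integers. By Proposition~\ref{arith}, $\Omega_m(x_0,1)$ is then a $v$-unit, and \eqref{outside} follows from~\eqref{divides}.

At the remaining places, there is a constant $N$ such that
\begin{equation}
\label{inside}
|1-x_0^k|_v\ge k^{-N}\max(1,|x_0|_v)^k\qquad\text{for}\quad v\in\cV.
\end{equation}
This is clear if $|x_0|_v\ne1$. If $v$ is finite and $|x_0|_v=1$, then $|1-x_0^k|_v=|1-x_0|_v$ for all large primes $k$. If $v$ is archimedean and $|x_0|_v=1$, we use Baker's theorem \cite[Theorem~3.1]{B1975}: for an algebraic number $\alpha$ that is not a root of unity, $|1-\alpha^k|\ge k^{-N(\alpha)}$ for all $k\ge2$.

For large $m$ we have $L(m)\ne0$. Applying the product formula to $L(m)/(1-x_0^k)$ and using \eqref{outside} and \eqref{inside}, we obtain
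$$
1\le\prod_{v\in\cV}\frac{|L(m)|_v}{|1-x_0^k|_v}
\le k^{O(1)}\biggl(\prod_{v\in\cV}\max(1,|x_0|_v)\biggr)^{-k}.
$$
Since $0<x_0<1$, the product formula shows that $|x_0|_v>1$ for some $v\in\cV$. So the right-hand side tends to zero, which is again a contradiction.
\end{proof}

For the next proof we record a simple fact. Since $e^{2\pi i\tau}$ is transcendental over $\C(\tau)$, a nonzero $L\in\C(m)[x]$ gives a nonzero convergent Laurent series $L(\zeta_k,m)$ in $1/k$. In particular, $L(\zeta_k,m)\ne0$ for all large~$m$.

\begin{proof}[Proof of Theorem~\textup{\ref{partial}}]
By Lemma~\ref{smooth}, a relation between the functions gives one between their Taylor series \eqref{taylor}, which lie in $\C(x)[[y]]$. We show that no such formal relation exists.

If one does, we apply Lemma~\ref{hurwitz} with $\mathcal R=\C[x]$ and $n=2m$. The right-hand side of \eqref{linear} is regular at $\zeta_k$, by Proposition~\ref{arith}. So there are $L_{j,r}\in\C[x,m]$, not all zero, such that
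\begin{equation}
\label{regular}
\sum_{j,r}L_{j,r}(x,m)\,(x\partial_x)^j(z\partial_z)^rG_{2m}\Big|_{z=1}
\end{equation}
is regular at $x=\zeta_k$ for all large~$m$.

Near $(\zeta_k,1)$ we use the coordinates $(s,t)$ given by $x=\zeta_ke^{t-ms/k}$ and $z=e^s$. Then
$$
x^kz^m=e^{kt},\qquad x\partial_x=\partial_t,\qquad z\partial_z=\partial_s+\frac mk\,\partial_t.
$$
By \eqref{Gpole}, the function $G_{2m}+\omega_m(s)/(kt)$ is holomorphic at $s=t=0$. Define $\widetilde L_{j,r}\in\C(m)[x]$ by the polynomial identity
$$
\sum_{j,r}L_{j,r}\,U^j\Bigl(V+\frac mk\,U\Bigr)^r=\sum_{j,r}\widetilde L_{j,r}\,U^jV^r.
$$
This polynomial is nonzero; let $J$ be its degree in $U$. Up to a holomorphic function of $t$, the expression \eqref{regular} equals
$$
-\frac1k\sum_{j,r}\widetilde L_{j,r}(\zeta_ke^t,m)\,\omega_m^{(r)}(0)\,\frac{(-1)^jj!}{t^{j+1}}.
$$
The coefficient of $t^{-J-1}$ must vanish, so that
\begin{equation}
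\label{top}
\sum_r\widetilde L_{J,r}(\zeta_k,m)\,\omega_m^{(r)}(0)=0
\end{equation}
for all large $m$. For $d=2$ this contradicts Proposition~\ref{omega}.

Now let $d\ge3$, and suppose that the relation involves a single moment $M_{r_0}$. Then the coefficient of $U^J$ is $(m/k)^{r_0}L_{J-r_0,r_0}$, which does not involve $V$. Thus \eqref{top} reads $\widetilde L_{J,0}(\zeta_k,m)\,\Omega(\zeta_k)=0$. Both factors are nonzero for large $m$, a contradiction.
\end{proof}

\section{Cotangent sums and logarithms}
\label{s4}

Here we prove Proposition~\ref{omega}, so $d=2$ and $k=m+1$. The idea is that each derivative of $\omega_m$ brings in one more power of $\log k$.

We say that a sequence indexed by $k$ has an \emph{expansion} in $\C((1/k))[\log k]$ if, for every $N$, it agrees with a truncation of that formal series up to $O(k^{-N})$. Expansions are unique, and they can be added and multiplied.

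The point at which $\Omega_m$ is evaluated in the definition of $\omega_m(2\pi iu)$ lies on the curve $xq^m=1$, and it has $q=e^{2\pi i(1+u)/k}$. Thus $\omega_m(2\pi iu)$ is given by \eqref{sines} with $\varphi=\pi(1+u)/k$. For $r\ge1$, put
$$
\sigma_r(k):=\frac{\mathrm d^r}{\mathrm du^r}\log\omega_m(2\pi iu)\Big|_{u=0}.
$$

\begin{lemma}
\label{cot}
Each $\sigma_r(k)$ has an expansion of degree at most one in $\log k$. The coefficient of $\log k$ in the expansion of $\sigma_1(k)$ is~$4k$.
\end{lemma}

\begin{proof}
Let $\psi_r(\tau):=\tau^r(\mathrm d/\mathrm d\tau)^r\log\sin\pi\tau$. By \eqref{sines},
$$
\sigma_r(k)=(2m-2)\psi_r\Bigl(\frac mk\Bigr)-4\sum_{j=1}^{m-1}\psi_r\Bigl(\frac jk\Bigr)
=2k\,\psi_r\Bigl(1-\frac1k\Bigr)-4\sum_{j=1}^{k-1}\psi_r\Bigl(\frac jk\Bigr).
$$
The factor $\tau^r$ removes the pole at $\tau=0$, so we can write
$$
\psi_r(\tau)=\sum_{l=1}^r\frac{\beta_{r,l}}{(1-\tau)^l}+\rho_r(\tau)
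$$
with $\rho_r$ analytic on $[0,1]$. As $\psi_1(\tau)=\pi\tau\cot\pi\tau$, we have $\beta_{1,1}=-1$. The term $2k\psi_r(1-1/k)$ is a Laurent series in $1/k$, and
$$
\sum_{j=1}^{k-1}\psi_r\Bigl(\frac jk\Bigr)
=\sum_{l=1}^r\beta_{r,l}\,k^l\sum_{j=1}^{k-1}\frac1{j^l}+\sum_{j=1}^{k-1}\rho_r\Bigl(\frac jk\Bigr).
$$
By the Euler--Maclaurin formula, the last sum and the sums $\sum_{j<k}j^{-l}$ with $l\ge2$ have expansions in $\C((1/k))$. So does $\sum_{j<k}j^{-1}-\log k$. Hence the coefficient of $\log k$ in $\sigma_r(k)$ is $-4\beta_{r,1}k$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{omega}}]
For $r\ge1$, the quantity $(2\pi i)^r\omega_m^{(r)}(0)/\omega_m(0)$ is the sum of $\sigma_1^r$ and a fixed polynomial of total degree less than $r$ in $\sigma_1,\dots,\sigma_r$. By Lemma~\ref{cot}, its expansion has degree exactly $r$ in $\log k$, with leading coefficient $(4k)^r$. This is also true for $r=0$.

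Suppose that the $L_r$ are not all zero; we may assume that $L_R\ne0$. Divide the given relation by $\omega_m(0)$. In the expansion of its left-hand side, the coefficient of $(\log k)^R$ is
$$
\Bigl(\frac{4k}{2\pi i}\Bigr)^RL_R(\zeta_k,m),
$$
which is a nonzero Laurent series in $1/k$. So the left-hand side cannot vanish for all large~$m$.
\end{proof}

\section{Other anisotropies}
\label{s5}

For $d\ge3$ the rays with $p_1<p_2$ are not equivalent to those of Theorem~\ref{rays}. Near the side $p_2=1$ the coefficients of the expansion are polynomials, so there are no poles to exploit. Instead, flat clusters make their degrees grow faster than linearly. This is the droplet mechanism that Luo and Tian \cite{LT2026a,LT2026b} used for the Ising model. We apply it at a non-archimedean place.

\begin{theorem}
\label{layers}
Let $d\ge3$, and suppose that $c\in(0,1)$ is not an algebraic integer. Then each function $M_r(cp,p)$ is hypertranscendental on every interval $(1-\varepsilon,1)$ on which it is smooth. In particular, this holds for all rational and all transcendental~$c\in(0,1)$.
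\end{theorem}

\begin{proof}
Put $\beta:=(d-1)/(d-2)>1$. We use the edge-isoperimetric inequality in $\Z^{d-1}$, which follows from the Loomis--Whitney inequality \cite{LW1949} and the inequality of arithmetic and geometric means. It says that a nonempty finite set with $n$ boundary edges has at most $(n/D)^\beta$ points, with equality only for a cube. Apply it to the sections of a set $A\subset\Z^d$ perpendicular to the first axis. If $v(A)\le n$, we get $|A|\le(n/D)^\beta$. When $n=D\ell^{d-2}$, equality holds only if $A$ is a $(d-1)$-dimensional cube of side $\ell$ lying in one section.

The polynomial $P_A$ is divisible by $x^{v(A)}$ and has degree at most $2|A|$ in $y$. For the cube it equals $x^ny^{2|A|}(1+O(x))$.

On our ray $x=1-p$ and $y=y_0+(1-y_0)x$, where $y_0:=1-c$. Let $\sum_na_nx^n$ be the Taylor series of $M_r(cp,p)$, which we compute termwise by Lemma~\ref{smooth}. By the above, $a_n$ is given by an integer polynomial in $y_0$ of degree at most $2(n/D)^\beta$. For $n=D\ell^{d-2}$ this degree is attained, with leading coefficient $\ell^{(d-1)r}$.

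Since $y_0$ is not an algebraic integer, $\Q(y_0)$ has a non-archimedean absolute value with $|y_0|>1$. For transcendental $y_0$ we take the one given by the degree. Put $Y:=|y_0|^{2/D^\beta}>1$. Then $|a_n|\le Y^{n^\beta}$ for all $n$, with equality for the infinitely many $n=D\ell^{d-2}$ that have $|\ell|=1$.

Suppose that the series satisfies an algebraic differential equation. As before, we may take it over $\Q(y_0)$. By Lemma~\ref{hurwitz}, there is a nonzero polynomial $L$ over $\Z[y_0]$ such that $L(n)a_n$ is a combination, with bounded coefficients, of products $a_{n_1}\dotsb a_{n_t}$ in which all $n_i<n$ and $\sum n_i\le n+\nu$. For large $n$, convexity gives $\sum n_i^\beta\le(n-1)^\beta+(\nu+1)^\beta$. Hence
$$
|L(n)|=O\bigl(Y^{(n-1)^\beta-n^\beta}\bigr)
$$
for infinitely many $n$. On the other hand, $|L(n)|\ge n^{-O(1)}$ for large $n$. This follows from the product formula if $y_0$ is algebraic, and it is trivial otherwise. Since $n^\beta-(n-1)^\beta\ge n^{\beta-1}$, the two estimates are incompatible.
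\end{proof}

Another natural one-parameter family arises when each bond opens at an exponential time, with a rate depending on its direction. Here every irrational ratio of rates can be treated, in every dimension.

\begin{corollary}
Let $\alpha>0$ be irrational. Each function $M_r(1-e^{-\alpha t},1-e^{-t})$ is hypertranscendental near $t=+\infty$. If $d=2$, these functions and all their derivatives are algebraically independent over $\C(t)$.
\end{corollary}

\begin{proof}
Here $x=e^{-t}$ and $y=e^{-\alpha t}$, and $\mathrm d/\mathrm dt$ acts as $-\Delta$, where $\Delta:=x\partial_x+\alpha y\partial_y$. A relation has the form $\sum_lt^l\Phi_l(e^{-t},e^{-\alpha t})=0$, where each $\Phi_l$ is a polynomial with constant coefficients in the $\Delta^jM_r$. By Lemma~\ref{smooth}, the $\Phi_l$ are smooth up to $x=y=0$. The functions $t^le^{-(a+\alpha b)t}$, with $a,b,l$ nonnegative integers, have pairwise different orders of magnitude as $t\to+\infty$. So the Taylor series of each $\Phi_l$ at the origin vanishes. Since the operators $\Delta^j$ are linearly independent, this gives a nontrivial relation between partial derivatives of the series \eqref{taylor}. Such a relation was excluded in the proof of Theorem~\ref{partial}.
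\end{proof}

Two cases remain open. The first is that of the algebraic slopes in dimension $d\ge3$ not covered by Theorem~\ref{layers}. For the rays of Theorem~\ref{rays}, positivity shows that $\Omega_m(\zeta,1)$ is nonzero, but it says nothing about divisibility by the primes in~\eqref{outside}. The second is the isotropic model. Its ray ends at the corner $x=y=0$, where the Taylor coefficients are integers and the denominators $1-x^k$ impose no arithmetic condition.

\end{document}
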